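\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem{qtn}{Problem}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ort}{{\mathrm{or}}}
\newcommand{\GR}[2]{{\mathbf{#1}}_{#2}}
\DeclareMathOperator{\Lie}{Lie}
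\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the algebras of $U$-invariants of ad-nilpotent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 14L30, 17B08, 14M15, 14E30}
\keywords{Ad-nilpotent ideal, Hilbert's fourteenth problem, Cox ring,
Bott--Samelson variety}

\begin{abstract}
Consider a Borel subgroup $B$ of a simple algebraic group, its unipotent radical $U$,
and a $B$-stable subspace $\ce\subset\Lie(U)$. Panyushev showed that $\bbk[\ce]^U$ is a
polynomial algebra if $\ce$ is abelian, and left open whether it is finitely generated
in general. We prove that the answer depends on the type. In type $\GR{A}{n}$, this
algebra is always finitely generated, and it is Gorenstein with rational singularities.
In type $\GR{E}{8}$, and in types $\GR{B}{n}$, $\GR{C}{n}$, $\GR{D}{n}$ for all large
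$n$, there are ideals for which it is not finitely generated. This settles the question
for all but finitely many simple Lie algebras.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Throughout, $G$ is a simple algebraic group, $B\subset G$ is a Borel subgroup, and $U$ is
the unipotent radical of $B$. Their Lie algebras are $\g\supset\be\supset\ut$. An
\emph{ad-nilpotent ideal} is a $B$-stable subspace $\ce\subset\ut$. The algebra
$\bbk[\ce]^U$ is spanned by the semi-invariants of $B$. It therefore records the
$B$-stable divisors in $\ce$ and separates the general $B$-orbits.

In \cite{Pan}, Panyushev classified the $B$-orbits in the abelian ideals and in their
duals. He also proved that $\bbk[\ce]^U$ is polynomial for abelian $\ce$, and that
$\bbk[\ce^*]^U$ is polynomial for every $\ce$. Both assertions rest on the existence of a
dense $B$-orbit. An arbitrary ideal need not have one, and it is pointed out in
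\cite[Sect.\,4]{Pan} that even the finite generation of $\bbk[\ce]^U$ is then unclear.
This is Hilbert's fourteenth problem for the adjoint action of $U$ on an ideal. For the
nilradicals of parabolic subalgebras of $\mathfrak{sl}_n$, an affirmative answer is given
by Sevostyanova \cite{Sev}. We know of no earlier result that covers all ideals, and of
no earlier counterexample.

It turns out that the series $\GR{A}{n}$ behaves differently from the other three.

\begin{main}
\leavevmode
\begin{itemize}
\item[\sf (i)] If $\g=\mathfrak{sl}_n$, then $\bbk[\ce]^U$ is finitely generated for every
ad-nilpotent ideal $\ce$. It is Gorenstein and has rational singularities.
\item[\sf (ii)] If $\g$ is of type $\GR{E}{8}$, then there is an ad-nilpotent ideal $\ce$
of dimension $94$ such that $\bbk[\ce]^U$ is not finitely generated.
\item[\sf (iii)] There is $n_0$ such that, if $\g$ is of type $\GR{B}{n}$, $\GR{C}{n}$ or
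$\GR{D}{n}$ with $n\ge n_0$, then $\bbk[\ce]^U$ is not finitely generated for some
ad-nilpotent ideal $\ce$.
\end{itemize}
\end{main}

Thus, with at most finitely many exceptions, all the algebras $\bbk[\ce]^U$ attached to
$\g$ are finitely generated if and only if $\g$ is of type $\GR{A}{n}$. The cases that we
do not decide are $\GR{G}{2}$, $\GR{F}{4}$, $\GR{E}{6}$, $\GR{E}{7}$, and the orthogonal
and symplectic algebras of rank less than $n_0$.

Part (i) is Theorem~\ref{thm:A}. We compactify $G\times^B\ce$ by a variety of chains of
lattices and show that this variety is of Fano type. The use of lattices goes back to
Lusztig \cite{Lus}. Compactifications of $G\times^B\ce$ that are towers of projective
bundles dominated by affine Bott--Samelson varieties are due to Kato \cite{Kato}, who used
them to prove cohomology vanishing. That Bott--Samelson varieties are of Fano type is
known from the work of Anderson and Stapledon \cite{AS,And}.

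Part (ii) is Theorem~\ref{thm:E8}. The ideal is explicit and comes from quadruples of
skew-symmetric matrices of order $5$. It gives rise to a family of curves of genus $2$
carrying a line bundle of degree zero and infinite order. The obstruction to finite
generation is then the one discovered by Rees \cite{Rees}.

Part (iii) is Theorem~\ref{thm:BCD}. In Section~\ref{sect:flags}, we show that finite
generation for all ideals would propagate along certain operations on families of flags
in $\bbk^8$. These operations suffice to produce weighted blow-ups. In
Section~\ref{sect:BCD}, we use them to reach a toric surface blown up at two points,
whose section ring is not finitely generated. Reducing Hilbert's problem to a blown-up
surface is Nagata's idea \cite{Nag}; see \cite{Tev} for a recent instance. Blown-up toric
surfaces and their negative curves are used in a similar way in \cite{Cut,CT,GK}.

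\medskip\noindent
\underline{\sl Main notation}.
We work over an algebraically closed field $\bbk$ with $\operatorname{char}\bbk=0$.
If $L=(L_1,\dots,L_r)$ is a family of line bundles on a variety $X$, then
\[
  R(X;L)=\bigoplus_{a\in\BZ^r}H^0(X,L_1^{a_1}\otimes\dots\otimes L_r^{a_r}).
\]
The $i$-dimensional member of a complete flag $F$ is denoted by $F_i$, and
$\langle v,w,\dots\rangle$ is the linear span of vectors $v,w,\dots$.

\section{Preliminaries on section rings and graded Lie algebras}
\label{sect:prelim}

\subsection{Section rings}
We need a form of finite generation that suits non-complete varieties.

\begin{df}
A smooth irreducible variety $X$ has \emph{property} (FG) if $R(X;L)$ is finitely
generated for every finite family $L$ of line bundles.
\end{df}

\begin{lm}\label{lm:FG}
All varieties below are smooth and irreducible.
\begin{itemize}
\item[\sf (i)] Let $P\to X$ be a principal bundle under a connected solvable group with
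unipotent radical $U'$. If $\Pic P=0$ and $\bbk[P]^{U'}$ is finitely generated, then $X$
has {\rm (FG)}.
\item[\sf (ii)] {\rm (FG)} passes from $X$ to any non-empty open subset $X^\circ$. It
passes from $X^\circ$ to $X$ if the complement has codimension at least $2$.
\item[\sf (iii)] The total space of a $\Gm$-torsor has {\rm (FG)} if and only if the base
does.
\item[\sf (iv)] If $X\times Z$ has {\rm (FG)}, then so does $X$.
\item[\sf (v)] Suppose that $X$ has {\rm (FG)} and $X\to Y$ is dominant. Let $K$ be an
algebraic closure of $\bbk(Y)$ and $X_K$ the geometric generic fibre. Then $R(X_K;L)$ is
finitely generated over $K$ for every family $L$ of line bundles on $X$.
\end{itemize}
\end{lm}
\begin{proof}
(i) A basis of the character group gives a family $L$ that generates $\Pic X$, and
$R(X;L)=\bbk[P]^{U'}$. For any family $L'$, the algebra $R(X;L,L')$ is a Laurent
polynomial ring over $R(X;L)$, and $R(X;L')$ is its algebra of invariants under a torus.

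(ii) Line bundles extend from $X^\circ$ to $X$. If $D$ is the divisorial part of the
complement, then restriction maps $R(X;L,\co(D))$ onto $R(X^\circ;L)$. If $D=0$, then
$R(X;L)=R(X^\circ;L)$.

(iii) Let $X'\to X$ be the torsor of a line bundle $L_0$. Then $\Pic X\to\Pic X'$ is onto,
and $R(X';L)=R(X;L,L_0)$. This algebra has $R(X;L)$ as its algebra of $\Gm$-invariants.

(iv) Restriction to $X\times\{z\}$ maps $R(X\times Z;L)$ onto $R(X;L)$.

(v) By (ii), we may assume $Y$ affine. Then $R(X_K;L)=R(X;L)\otimes_{\bbk[Y]}K$ by flat
base change.
\end{proof}

\subsection{Ideals associated with $\BZ$-gradings}
Let $\g=\bigoplus_i\g(i)$ be a $\BZ$-grading, $G_0$ the connected subgroup with Lie algebra
$\g(0)$, and $B_0\subset G_0$ a Borel subgroup with unipotent radical $U_0$. We take
$\be=\Lie(B_0)\oplus\g({\ge}1)$.

\begin{lm}\label{lm:retract}
If $\ce_1\subset\g(1)$ is $B_0$-stable, then $\ce=\ce_1\oplus\g({\ge}2)$ is an
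ad-nilpotent ideal, and $\bbk[\ce_1]^{U_0}$ is a quotient of $\bbk[\ce]^U$.
\end{lm}
\begin{proof}
The first claim is clear. The group $U$ acts on $\ce/\g({\ge}2)\simeq\ce_1$ through
$U_0$. Hence pull-back along $\ce\to\ce_1$ is a right inverse to the restriction
$\bbk[\ce]^U\to\bbk[\ce_1]^{U_0}$.
\end{proof}

\section{Finite generation for $\mathfrak{sl}_n$}
\label{sect:A}

\noindent
A normal projective variety $X$ is of \emph{Fano type} if there is an effective
$\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample.
We use two known facts.
\begin{itemize}
\item[(F1)] If $Z\to X$ is a surjective morphism of normal projective varieties and $Z$ is
of Fano type, then so is $X$ \cite[Cor.\,5.2]{FG}.
\item[(F2)] The Cox ring of a smooth variety of Fano type is finitely generated
\cite[Cor.\,1.3.2]{BCHM}. Its singularities are log terminal \cite[Theorem\,1.1]{GOST},
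and hence rational.
\end{itemize}
In this section, it is convenient to take $G=GL(V)$, where $\dim V=n\ge2$.

\subsection{A compactification}
Let $V=V^0\supset\dots\supset V^n=0$ be the $B$-stable flag. Every ideal has the form
\[
  \ce=\{x\in\mathfrak{gl}(V)\mid xV^{a(j)}\subset V^j,\ j=1,\dots,n\},
\]
where $0=a(1)\le\dots\le a(n)$ and $a(j)<j$. Here $a(j)$ is the number of roots of $\ce$ in
the $j$-th row from the bottom. We assume that $\ce\ne0$, that is, $a(n)\ge1$.

Let $X$ be the variety of chains of $\bbk[t]$-modules
\[
  V[t]=M_0\supset M_1\supset\dots\supset M_n,\qquad
  \dim M_{j-1}/M_j=1,\quad tM_{a(j)}\subset M_j .
\]
Once $M_0,\dots,M_{j-1}$ are chosen, $M_j$ is given by an arbitrary hyperplane in the space
$M_{j-1}/tM_{a(j)}$, whose dimension is $n+a(j)-j+1\ge2$. So $X$ is a tower of projective
bundles, and the line bundles $L_j=M_{j-1}/M_j$ form a basis $L$ of $\Pic X$.

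The determinant of $V\to M_0/M_n$ is a section $\sigma$ of $L_1\otimes\dots\otimes L_n$.
Where $\sigma\ne0$, we can transport multiplication by $t$ and the flag $(M_j/M_n)$ to
$V$. This identifies $\{\sigma\ne0\}$ with $G\times^B\ce$. Indeed, a pair consisting of
an operator $x$ and a flag comes from the preimage of that flag under $V[t]\to V$,
$t\mapsto x$. Consequently,
\begin{equation}\label{eq:cox}
  \bbk[G\times^U\ce]=R(X;L)[\sigma^{-1}].
\end{equation}

\begin{prop}\label{prop:Fano}
The variety $X$ is of Fano type.
\end{prop}
\begin{proof}
A \emph{periodic flag} is a decreasing chain $(\Lambda_i)_{i\in\BZ}$ of
$\bbk[t]$-lattices in $V[t,t^{-1}]$ with $\dim\Lambda_i/\Lambda_{i+1}=1$ and
$\Lambda_{i+n}=t\Lambda_i$. Fix one, $\Lambda^0$, with $\Lambda^0_0=M_0$. For a word
$(i_1,\dots,i_N)$, let $Z$ be the Bott--Samelson variety of sequences of periodic flags
$\Lambda^1,\dots,\Lambda^N$ such that $\Lambda^s_i=\Lambda^{s-1}_i$ whenever
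$i\not\equiv i_s\pmod n$. It is a tower of $\BP^1$-bundles. The divisors
$D_s=\{\Lambda^s=\Lambda^{s-1}\}$ come from sections of these bundles, and they have
simple normal crossings.

1$^o$. We check that $Z$ is of Fano type, following \cite{AS,And}. Put
$\omega_i^s=c_1(\Lambda^0_{-m}/\Lambda^s_i)$, where $m\gg0$. This class is nef, being the
first Chern class of a quotient of a trivial bundle, and it depends only on $i\bmod n$.
Put $\rho^s=\sum_{i\bmod n}\omega^s_i$, so that $\rho^0=0$.

For $i=i_s$, the relative tangent bundle of the $s$-th step is
$\Hom(\Lambda^s_i/\Lambda^s_{i+1},\Lambda^s_{i-1}/\Lambda^s_i)$. The divisor $D_s$ is the
zero locus of $\Lambda^{s-1}_i/\Lambda^s_{i+1}\to\Lambda^s_{i-1}/\Lambda^s_i$. The two
classes differ by $\omega^s_i-\omega^{s-1}_i=\rho^s-\rho^{s-1}$. Hence
\[
  -K_Z=D_1+\dots+D_N+\rho^N .
\]
Each $D_s$ is relatively ample for the $s$-th step. Therefore $A=\sum\epsilon_sD_s$ is
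ample for suitable rational numbers $1>\epsilon_1\gg\dots\gg\epsilon_N>0$. For
$\Delta=\sum(1-\epsilon_s)D_s$, the pair $(Z,\Delta)$ is klt and
$-(K_Z+\Delta)=A+\rho^N$ is ample.

2$^o$. Now take the concatenation $\mathbf w_1\cdots\mathbf w_n$, where $\mathbf w_j$ is a
reduced word for the longest element of the symmetric group generated by the simple
reflections $s_i$, $j\le i<a(j)+n$. The segment $\mathbf w_j$ leaves
$\Lambda_{a(j)},\dots,\Lambda_{j-1}$ unchanged. It moves the flag in
$\Lambda_{j-1}/t\Lambda_{a(j)}$ to an arbitrary position.

Let $M_j$ be the lattice $\Lambda_j$ at the end of $\mathbf w_j$. Since the function $a$
is non-decreasing, induction shows that at this moment $\Lambda_i=M_i$ for
$a(j)\le i\le j$. Thus we get a surjective morphism $Z\to X$, and (F1) applies.
\end{proof}

\subsection{The invariants}

\begin{thm}\label{thm:A}
For every ad-nilpotent ideal $\ce$ in $\mathfrak{sl}_n$, the algebra $\bbk[\ce]^U$ is
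finitely generated and Gorenstein, and it has rational singularities. Moreover,
$\bbk[\ce\times Y]^U$ is finitely generated for every affine $GL_n$-variety $Y$.
\end{thm}
\begin{proof}
The case $\ce=0$ is classical. Otherwise, Proposition~\ref{prop:Fano}, (F2) and
\eqref{eq:cox} show that $\bbk[G\times^U\ce]$ is finitely generated and has rational
singularities. Hence
\[
  \bbk[\ce\times Y]^U=(\bbk[G\times^U\ce]\otimes\bbk[Y])^G
\]
is finitely generated. Rational singularities pass to invariants of reductive groups
\cite{Bou}, and thus to $\bbk[\ce]^U$. This algebra is factorial, because $U$ is connected
and has no non-trivial characters. Finally, a finitely generated factorial
Cohen--Macaulay algebra is Gorenstein \cite{Mur}.
\end{proof}

\section{Curves of genus two and a counterexample in $\GR{E}{8}$}
\label{sect:E8}

\noindent
Let $\g$ be of type $\GR{E}{8}$. Grade it by the simple root that has coefficient $5$ in
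the highest root. Then $(G_0,G_0)=SL(A)\times SL(V)$ with $\dim A=4$ and $\dim V=5$. The
spaces $\g(0),\dots,\g(5)$ have dimensions $40,40,30,20,10,4$, and
$\g(1)=\Hom(A,\Lambda^2V^*)$. For $\theta\in\g(1)$ and $z\in A$, write $\theta_z$ for the
corresponding skew form. Let $A_\bullet$ and $V_\bullet$ be the $B_0$-stable flags.
Define $\ce_1\subset\g(1)$ by
\begin{equation}\label{eq:E8}
  \theta_A(V_2,V_2)=0,\qquad \theta_{A_3}(V_1,V_3)=0,\qquad \theta_{A_1}(V_2,V_4)=0 .
\end{equation}
These amount to $4+3+3$ linear equations. So $\dim\ce_1=30$, and
$\ce=\ce_1\oplus\g({\ge}2)$ has dimension $94$.

\begin{thm}\label{thm:E8}
For this ideal, $\bbk[\ce]^U$ is not finitely generated.
\end{thm}

The variety $\cZ=G_0\times^{B_0}\ce_1$ consists of all triples
$(A_\bullet,V_\bullet,\theta)$ satisfying \eqref{eq:E8}. Consider the projection
\[
  \pi:\cZ\to\cY=\{(A_2\subset A_3,\ \theta)\mid\theta\in\g(1)\},\qquad
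  \dim\cZ=46,\quad\dim\cY=45 .
\]
We regard $A_1$ and $V_1$ as line bundles on $\cZ$ and put
$\mathcal D=V_1^*\otimes A_1^{\otimes4}$.

\subsection{General nets of skew forms}
Equip $A_3=\bbk^3$ with the standard scalar product, and put
$V=S^2A_3/\langle e_1^2+e_2^2+e_3^2\rangle$. The formula
\begin{equation}\label{eq:net}
  \theta_z(a^2,b^2)=(a\cdot b)\det(z,a,b),\qquad a,b,z\in A_3,
\end{equation}
defines skew forms on $V$, since $\sum_i(e_i\cdot b)\det(z,e_i,b)=0$. The next lemma is
known, cf.\ \cite{SK}; we include the short proof.

\begin{lm}\label{lm:net}
We have $\ker\theta_z=\langle z^2\rangle$ for all $z\ne0$. The
$GL(A_3)\times GL(V)$-orbit of \eqref{eq:net} is open in $\Hom(A_3,\Lambda^2V^*)$.
\end{lm}
\begin{proof}
The map $z\mapsto\theta_z$ is $SO_3$-equivariant, and the adjoint module occurs once in
$\Lambda^2V^*$. So, up to a scalar, $\theta_z$ is the action of $z\in\mathfrak{so}_3$ on
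the simple module $V\simeq V^*$. Its kernel is a line, and it contains $z^2\ne0$.

If $(g,h)$ fixes \eqref{eq:net}, then $h(z^2)=c\,(gz)^2$ for all $z$. Here $c$ is a
regular function on $\BP(A_3)$, hence a constant. It follows that $S^2g$ preserves
$\langle\sum e_i^2\rangle$, that is, $g\in\bbk^*O_3$. Moreover, $g$ determines $h$ up to
sign. So the stabiliser has dimension at most $4$, and the orbit has dimension at least
$34-4=30$.
\end{proof}

\subsection{The fibres of $\pi$}

\begin{prop}\label{prop:curve}
The morphism $\pi$ is dominant, and its geometric generic fibre is a smooth projective
curve of genus $2$. On this curve, $A_1^*$ is the canonical bundle, while $\mathcal D$ has
degree zero and infinite order.
\end{prop}
\begin{proof}
1$^o$. Take a general point of $\cY$. By Lemma~\ref{lm:net}, we may assume that
$\theta|_{A_3}$ is given by \eqref{eq:net} and that $A_2=\langle e_1,e_2\rangle$. The rest
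of $\theta$ is a general skew form $\omega=\theta_d$, where $d\in A\setminus A_3$.

Let $(A_\bullet,V_\bullet)$ lie in the fibre, and write $A_1=\langle a\rangle$. Since
$\theta_a$ has rank $4$, the third condition in \eqref{eq:E8} says that $a^2\in V_2$ and
that $V_4$ is the $\theta_a$-orthogonal of $V_2$. By the second condition, the map
$A_3\to V^*$, $z\mapsto\theta_z(V_1,\cdot)$, has rank at most $2$. Hence
$V_1=\langle b^2\rangle$ for some $b\in A_3$. The map $z\mapsto z^2$ is injective on
$\BP(A_3)$, so the rank is exactly $2$, and $b$ determines $V_3$.

If $a$ and $b$ are not proportional, then $V_2=\langle a^2,b^2\rangle$, and the first
condition becomes
\begin{equation}\label{eq:ab}
  a\cdot b=0,\qquad \omega(a^2,b^2)=0 .
\end{equation}
Conversely, let $a\in A_2$ and $b\in A_3$ be non-proportional vectors satisfying
\eqref{eq:ab}. Then the subspaces just described form a flag and give a point of the
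fibre.

2$^o$. Write $a=(x,y,0)$, $u=(-y,x,0)$ and $q=x^2+y^2$. The equation $a\cdot b=0$ means
that $b=su+re_3$. In $V$ we have $a^2+u^2=-qe_3^2$. So \eqref{eq:ab} defines the curve
\[
  C:\quad hr^2+2g\,rs-qh\,s^2=0,\qquad\text{where }\
  h=\omega(a^2,e_3^2),\quad g=\omega(a^2,ue_3).
\]
We have $V=S^2A_2\oplus A_2e_3$ and $h=\omega(e_1^2+e_2^2,a^2)$. Therefore $g$ is a general
binary cubic and, independently, $h$ is a general element of
$\langle x^2-y^2,xy\rangle$, the space of quadratic forms apolar to $q$.

The pencil spanned by $g^2$ and $qh^2$ has no base points, so $\Phi=g^2+qh^2$ has six
distinct roots. Thus $C$ is the genus $2$ curve $w^2=\Phi(x,y)$, where $w=g+hr/s$.

In particular, $\pi$ is dominant. Its general fibre is smooth of pure dimension $1$, and it
meets the proper closed subset $\{\theta_{A_1}(V_1,V)=0\}$ of $\cZ$ in finitely many
points. Hence this fibre is $C$, and $A_1^*=\co(K_C)$ on it.

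The equation $s=0$ cuts out the two points $P_1,P_2\in C$ at which $h=0$ and $w=-g$. Since
$b=(-sy,sx,r)$, we have $V_1^*=\co(2K_C+2P_1+2P_2)$. So
\[
  \mathcal D|_C=\co(2\delta),\qquad \delta=P_1+P_2-K_C .
\]

3$^o$. Assume that $\mathcal D$ has finite order on the geometric generic fibre. Then
there is $N>0$ such that $N\delta\sim0$ for general $(h,g)$. After linear substitutions in
$x,y$, the same holds for a general triple $(q,h,g)$ of binary forms of degrees $2,2,3$
with $h$ apolar to $q$. These triples form a variety of dimension $3+2+4=9$. Binary
sextics form a space of dimension $7$. So the fibres of $(q,h,g)\mapsto\Phi$ have
dimension at least $2$.

On the other hand, fix $\Phi$. There are finitely many $N$-torsion classes $\delta$ on
$C$. The points $P_1,P_2$ lie over distinct points of $\BP^1$, so $P_1+P_2$ is the only
effective divisor in its class. Hence $\delta$ determines $h$ up to a scalar. The
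congruence $g^2\equiv\Phi\pmod{h^2}$ then leaves four possibilities for the cubic $g$.
Finally, $q=(\Phi-g^2)/h^2$. So the general triples in a fibre form a set of dimension at
most $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E8}]
By Lemma~\ref{lm:retract}, it suffices to treat $\bbk[\ce_1]^{U_0}$. Assume that this
algebra is finitely generated.

The group $G_0$ has an open orbit in $\g(1)$ \cite{Vin}. Since $\dim G_0=\dim\g(1)$, this
orbit is $G_0/\Gamma$ with $\Gamma$ finite. Being affine, it is the non-vanishing set of a
semi-invariant. Its intersection $\ce_1^\circ$ with $\ce_1$ is non-empty, because $\pi$ is
dominant. The algebra $\bbk[\ce_1^\circ]^{U_0}$ is obtained from $\bbk[\ce_1]^{U_0}$ by
inverting one element, so it is finitely generated.

We have $G_0\times^{U_0}\ce_1^\circ=G_0\times^\Gamma S$ for a smooth $\Gamma$-variety $S$,
and $\bbk[S]^\Gamma=\bbk[\ce_1^\circ]^{U_0}$. The reduced algebra $\bbk[S]$ is integral
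over $\bbk[S]^\Gamma$, and its total ring of fractions is finite over that of
$\bbk[S]^\Gamma$. By finiteness of integral closure, $\bbk[S]$ is finitely generated.
Hence so is
\[
  \bbk[G_0\times\ce_1^\circ]^{U_0}=(\bbk[G_0]\otimes\bbk[S])^\Gamma .
\]
Since $\Pic G_0=0$, Lemma~\ref{lm:FG}(i) shows that $G_0\times^{B_0}\ce_1^\circ$ has (FG).

This variety is the preimage under $\pi$ of an open subset of $\cY$. By
Lemma~\ref{lm:FG}(v), the algebra
\[
  \bigoplus_{i,j\in\BZ}H^0\bigl(C,\mathcal D^i(jK_C)\bigr)
\]
is finitely generated, where $C$ is now the geometric generic fibre. By
Proposition~\ref{prop:curve}, the only non-zero component with $j\le0$ is the field of
constants. By Riemann--Roch, every component with $j=1$ is non-zero. Each of these
components requires a generator of its own, a contradiction.
\end{proof}

\section{Admissible families of flags}
\label{sect:flags}

\noindent
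Let $\cF$ be the variety of complete flags in $\bbk^8$. A \emph{family} is a smooth
irreducible variety $X$ with a morphism $F:X\to\cF$.

For a word $\bi=(i_1,\dots,i_s)$ in $\{1,\dots,7\}$, let $X_\bi$ be the variety of all
$(b,F^1,\dots,F^s)\in X\times\cF^s$ such that $F^j_i=F^{j-1}_i$ for $i\ne i_j$, where
$F^0=F(b)$. We regard $X_\bi$ as a family by means of $F^s$.

A non-degenerate quadratic form on $\bbk^m$ is \emph{adapted} to a flag $F$ if
$F_i^\perp=F_{m-i}$ for all $i$. Let $X^\ort$ be the variety of pairs $(b,q)$ with $b\in X$
and $q$ adapted to $F(b)$. It is an open subset of a vector bundle over $X$.

\begin{df}
A family $X$ is \emph{admissible} if $(X_\bi)^\ort$ has (FG) for every word $\bi$,
including the empty one.
\end{df}

\subsection{From ideals to families}

\begin{prop}\label{prop:start}
Suppose that, in one of the series $\GR{B}{n}$, $\GR{C}{n}$, $\GR{D}{n}$, there are
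arbitrarily large $n$ for which all the algebras $\bbk[\ce]^U$ are finitely generated.
Then the family $\mathrm{id}:\cF\to\cF$ is admissible.
\end{prop}
\begin{proof}
Fix a word $\bi=(i_s,\dots,i_1)$ and take such an $n$, sufficiently large. Decompose the
natural $\g$-module as
\[
  W_{s+2}\oplus\dots\oplus W_0\oplus N\oplus W_0^*\oplus\dots\oplus W_{s+2}^* .
\]
Here $\dim W_j=8$ for $j\le s+1$, and $\dim N=9,0,8$ in types $\mathbf B,\mathbf
C,\mathbf D$, respectively. For the corresponding grading, $\g(1)$ consists of the tuples
$(\phi_0,\dots,\phi_{s+2})$ with $\phi_j:W_j\to W_{j-1}$ for $j\ge1$. In type $\mathbf C$,
the component $\phi_0$ is a quadratic form $q$ on $W_0$. In the other two types it is a
map $W_0\to N$, and we let $q$ be the pull-back of the form on $N$.

The group $B_0$ fixes a complete flag $W_{j,\bullet}$ in each $W_j$ and, if $N\ne0$, an
isotropic flag $N_1\subset\dots\subset N_4$. Define a $B_0$-stable subspace $\ce_1$ by the
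following conditions:
\begin{itemize}
\item $\phi_{s+2}=0$, and $\phi_{s+1}$ is arbitrary;
\item $\phi_j(W_{j,i})\subset W_{j-1,i}$ for $1\le j\le s$ and $i\ne i_j$;
\item in type $\mathbf C$, $W_{0,i}$ is orthogonal to $W_{0,8-i}$ for all $i$;
\item in types $\mathbf B$ and $\mathbf D$, $\phi_0(W_{0,i})\subset N_i$ and
$\phi_0(W_{0,8-i})\subset N_i^\perp$ for $i\le4$.
\end{itemize}
Let $B'$ be the Borel subgroup of $SO(N)\times\prod_{j\le s}GL(W_j)$ contained in $B_0$,
and $U'$ its unipotent radical. The group $GL(W_{s+1})$ acts on $\bbk[\ce_1]^{U'}$, and
the algebra of highest weight vectors is $\bbk[\ce_1]^{U_0}$. The latter is finitely
generated by Lemma~\ref{lm:retract}. The $GL(W_{s+1})$-modules spanned by its generators
generate $\bbk[\ce_1]^{U'}$.

Let $\ce_1^\circ$ be the open subset where $\phi_1,\dots,\phi_{s+1}$ and $q$ are
non-degenerate. It is the non-vanishing set of a semi-invariant, so
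$\bbk[\ce_1^\circ]^{U'}$ is finitely generated. Pull back the flags
$W_{s,\bullet},\dots,W_{0,\bullet}$ and the form $q$ to $W_{s+1}=\bbk^8$. This defines a
morphism $\ce_1^\circ\to(\cF_\bi)^\ort$.

This morphism is a principal $B'$-bundle. Indeed, the isomorphisms $W_{s+1}\to W_j$ that
take a given flag to $W_{j,\bullet}$ form a torsor under the Borel subgroup of $GL(W_j)$.
If $N\ne0$, then the isometric embeddings $(W_0,q)\to N$ that take $W_{0,i}$ to $N_i$ for
$i\le4$ form a torsor under the Borel subgroup of $SO(N)$. It remains to apply
Lemma~\ref{lm:FG}(i).
\end{proof}

\subsection{Permanence properties}
The map $(X_\bi)^\ort\to X$ is a locally trivial fibration, and its formation commutes
with base change. So Lemma~\ref{lm:FG} shows that admissibility is preserved by the
following \emph{elementary moves}:
\begin{itemize}
\item passing from $X$ to $X_\bi$ or to an open subset;
\item adding a subset of codimension at least $2$;
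\item passing, in either direction, between $X$ and a $\Gm$-torsor over $X$;
\item passing from $X\times Z$ to $X$, if the flag depends only on the point of $X$;
\item a \emph{change of basis} $F\mapsto gF$, where $g:X\to GL_8$ is a morphism.
\end{itemize}

\begin{lm}\label{lm:chain}
Let $(X,F)$ be admissible. Let $X'$ be a smooth irreducible variety with an injective
morphism $(\pi,\Phi^1,\dots,\Phi^r):X'\to X\times\cF^r$, and put $\Phi^0=F\circ\pi$.
Suppose that the generic relative position $w_j$ of $\Phi^{j-1}$ and $\Phi^j$ has length at
most $d_j$, and that $\dim X'=\dim X+\sum d_j$. Then $(X',\Phi^r)$ is admissible.
\end{lm}
\begin{proof}
Let $\Omega\subset X\times\cF^r$ be the variety of chains whose relative positions are
$\le w_j$. It is a tower of fibrations over $X$ whose fibres are Schubert varieties. Since
these are normal \cite{BK}, $\Omega$ is normal and irreducible, of dimension
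$\dim X+\sum\ell(w_j)\le\dim X'$. The injective morphism $X'\to\Omega$ is therefore
birational. By Zariski's main theorem, it is an open immersion.

Let $\bi$ be a concatenation of reduced words for the $w_j$. Then $X_\bi\to\Omega$ is
proper and birational, so it is an isomorphism over the complement of a subset of
codimension at least $2$. Thus $X'$ is obtained from $X_\bi$ by elementary moves.
\end{proof}

To bound the lengths, we use the fact that $\ell(w_j)$ is the dimension of the orbit of
$\Phi^j$ under the stabiliser of $\Phi^{j-1}$.

For flags $F$ in $M$ and $F'$ in $M'$, let $F\oplus F'$ be the flag in $M\oplus M'$ with
members $F_i$ and $M\oplus F'_i$. Let $\one$ be the flag in $\bbk$, and let $[x:y]$ be the
flag in $\bbk^2$ given by the line through $(x,y)$. Each operation below changes some
consecutive summands of a direct sum. The remaining summands are not displayed.

\begin{lm}\label{lm:perm}
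Admissibility of a direct sum does not depend on the order of the summands.
\end{lm}
\begin{proof}
Let $\Phi^0=F\oplus F'$, and take $X'=X\times\Hom(M',M)$. For $\gamma\in\Hom(M',M)$, let
$\Phi^1$ be the image under $1+\gamma$ of the flag with members $F'_i$ and $F_i\oplus M'$.
Over each point of $X$, this parametrises a Schubert cell. Apply Lemma~\ref{lm:chain},
change the basis by $1-\gamma$, and drop the factor $\Hom(M',M)$.
\end{proof}

\subsection{Weighted blow-ups}
For positive integers $a_1,\dots,a_r$ with $r\le4$, consider the flag
\[
  [x_1:t^{a_1}]\oplus\dots\oplus[x_r:t^{a_r}]\oplus\one^{\oplus(8-2r)} .
\]
It is defined on an open subset of the affine space with coordinates $t,x_1,\dots,x_r$.
We denote this family by $T(a_1,\dots,a_r)$.

\begin{lm}\label{lm:copy}
\leavevmode
\begin{itemize}
\item[\sf (i)] If $T(a,\dots)$ is admissible and $r\le3$, then $T(a,a,\dots)$ is
admissible.
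\item[\sf (ii)] If $T(a,b,\dots)$ is admissible, then so is $T(a+b,\dots)$.
\end{itemize}
\end{lm}
\begin{proof}
In both parts, we work in a summand $\bbk^4$ and apply Lemma~\ref{lm:chain} with a single
step and $d_1=3$.

(i) Put $y=t^a$. By Lemma~\ref{lm:perm}, we may take $\Phi^0=\one\oplus[x:y]\oplus\one$.
Replace the coordinate $x$ by four coordinates $x_1,x_2,z\in\bbk$ and $s\in\bbk^*$, where
$(x_1,y)\ne0$ and $(x_2,y)\ne0$. Define $\pi$ by $x=x_1x_2+yz$. Put
\[
  f_1=e_1-x_2e_2+sy\,e_4,\qquad f_2=e_3+ze_2+sx_1e_4 .
\]
Let $\Phi^1$ be the flag $[x_1:y]\oplus[x_2:y]$ with respect to the basis
$(-f_1,f_2,e_2,-se_4)$. Explicitly,
\[
  \Phi^1_1=\langle-x_1e_1+xe_2+ye_3\rangle,\qquad
  \Phi^1_2=\langle f_1,f_2\rangle,\qquad \Phi^1_3=\langle f_1,f_2,e_1\rangle .
\]
Then $\Phi^1_1\subset\Phi^0_2\subset\Phi^1_3$, so the length is at most $3$. The plane
$\Phi^1_2$ determines $x_2,z,sy,sx_1$, and hence $sx$. Since $(x,y)\ne0$, we recover $s$
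and $x_1$. So Lemma~\ref{lm:chain} applies. Now change the basis and drop $z$ and $s$.

(ii) Put $y_1=t^a$, $y_2=t^b$ and $\Phi^0=[x_1:y_1]\oplus[x_2:y_2]$. Replace $x_1,x_2$ by
five coordinates $x,z_1,z_2\in\bbk$ and $c,s\in\bbk^*$, where $(x,t)\ne0$. Define $\pi$ by
$x_1=x+z_1y_1$ and $x_2=sx+z_2y_2$. Then
\[
  \Phi^0=\gamma\bigl([x:y_1]\oplus[x:y_2]\bigr),\qquad
  \gamma=\begin{pmatrix}c&cz_1\\0&c\end{pmatrix}\oplus
         \begin{pmatrix}s&z_2\\0&1\end{pmatrix}.
\]
Put $f_1=e_2+xe_3+y_2e_4$, $f_2=e_1-y_1e_3$, $f_3=-e_4$ and $f_4=e_3$. Let $\Phi^1$ be the
flag $\one\oplus[x:y_1y_2]\oplus\one$ with respect to the basis $(\gamma f_i)$. Since
\[
  y_1f_1+xf_2+y_1y_2f_3=xe_1+y_1e_2,
\]
we have $\Phi^0_1\subset\Phi^1_2\subset\Phi^0_3$. So the length is at most $3$.

The line $\Phi^1_1$ is spanned by $(cz_1,c,x_2,y_2)$. As $(x_2,y_2)\ne0$, it determines $c$
and $z_1$, and hence $x$. The hyperplane $\Phi^1_3$ is the kernel of the covector
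$(y_1,-x_1,c/s,-cz_2/s)$. As $(x_1,y_1)\ne0$, it then determines $s$ and $z_2$. So
Lemma~\ref{lm:chain} applies. Now change the basis and drop $c,s,z_1,z_2$.
\end{proof}

\subsection{Linking two summands}
The last operation enlarges two summands by one dimension each, and it blows up a
subvariety involving both of them.

Let $m,m'\ge2$. Let $M$ be a space of dimension $m+1$ with a vector $e\ne0$, and let $M'$
be a space of dimension $m'+1$ with a linear form $\varepsilon\ne0$. Suppose that $\bar F$
and $\bar F'$ are flags in $M/\bbk e$ and $\ker\varepsilon$, respectively, depending on
$b\in X$. Let $X^+$ be the variety of triples $(b,F,F')$, where $F$ and $F'$ are flags in
$M$ and $M'$ such that
\begin{align*}
  &e\notin F_{m-1},&& (F_i+\bbk e)/\bbk e=\bar F_i(b)\quad(1\le i<m),\\
  &F'_2\not\subset\ker\varepsilon,&&
  F'_{i+1}\cap\ker\varepsilon=\bar F'_i(b)\quad(1\le i<m').
\end{align*}
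Forgetting $F_m$ and $F'_1$ makes $X^+$ a $\BP^1\times\BP^1$-bundle over an affine bundle
over $X$. We have $\dim X^+=\dim X+m+m'$. The subvariety
$\{e\in F_m,\ F'_1\subset\ker\varepsilon\}$ is a section of the
$\BP^1\times\BP^1$-bundle. Let $\tilde X$ be the blow-up of $X^+$ along it.

\begin{lm}\label{lm:link}
If $(X,\ \bar F\oplus\bar F'\oplus\one\oplus\one\oplus\cdots)$ is admissible, then so is
$(\tilde X,\ F\oplus F'\oplus\cdots)$.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:perm}, we may take for $\Phi^0$ the flag
$\bar F'\oplus\one\oplus\one\oplus\bar F$ in $M\oplus M'$. Its members are the $\bar F'_i$,
the spaces $\ker\varepsilon\subset M'\subset\bbk e\oplus M'$, and the preimages of the
$\bar F_i$.

Let $H\in M^*$ denote a generator of the annihilator of $F_m$, and $p$ a generator of
$F'_1$. Let $\hat X$ be the variety of points of $X^+$ equipped with a scalar $\tau$ and
linear forms $u$ on $\bbk H$ and $u'$ on $\bbk p$, not both zero, such that
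\[
  H(e)=\tau u(H),\qquad \varepsilon(p)=\tau u'(p).
\]
This is a $\Gm$-torsor over $\tilde X$. Put
\[
  v=p-u'(p)e,\qquad v^*=H+u(H)\varepsilon,\qquad
  C=\{ce+z\mid c\in\bbk,\ z\in M',\ \tau c+\varepsilon(z)=0\}.
\]
Then $v\in C\subset\ker v^*$. Define a flag $\Psi$ in $M\oplus M'$ by
\begin{align*}
  \Psi_1&=\bbk v,& \Psi_i&=C\cap(\bbk e\oplus F'_i)\quad(2\le i\le m'+1),\\
  \Psi_{m+m'+1}&=\ker v^*,& \Psi_{m'+1+i}&=C+F_i\quad(1\le i<m).
\end{align*}
The dimensions are correct at every point of $\hat X$, because
$F'_2\not\subset\ker\varepsilon$ and $e\notin F_{m-1}$. On
$X'=\hat X\times\Hom(M,M')$, put
\[
  \Phi^1=(1+\gamma)\Psi,\qquad \Phi^2=(1+\gamma)(F\oplus F'),\qquad\gamma\in\Hom(M,M').
\]
Note that $1+\gamma$ fixes $\Phi^0$. The flag $\Phi^2$ determines $\gamma$, $F$ and $F'$.
Then $\Phi^1$ determines $u$ and $u'$, and hence $\tau$. So $X'\to X\times\cF^2$ is
injective.

Where $u\ne0$ and $u'\ne0$, we have
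\[
  \Psi_{i+1}=\bbk v+\Phi^0_i\quad(0\le i\le m'),\qquad
  \Psi_i=\ker v^*\cap\Phi^0_{i+1}\quad(i>m').
\]
The pairs consisting of a line in $\Phi^0_{m'+2}$ and a hyperplane that contains both this
line and $\Phi^0_{m'}$ form a variety of dimension $m+m'+1$. So we can take
$d_1=m+m'+1$.

Where $\tau\ne0$, we have $F_i=M\cap\Psi_{m'+1+i}$ and $M\oplus F'_i=M+\Psi_i$. Thus
$F\oplus F'$ is determined by $\Psi$ and the subspace $M$, and we can take
$d_2=(m+1)(m'+1)$.

Since $\dim X'=\dim X+d_1+d_2$, Lemma~\ref{lm:chain} applies. Now change the basis, drop
$\gamma$, and descend from $\hat X$ to $\tilde X$.
\end{proof}

\section{A toric surface and counterexamples in types $\mathbf B$, $\mathbf C$, $\mathbf D$}
\label{sect:BCD}

\subsection{The surface}
Let $K\supset\bbk$ be an algebraically closed field. In the torus over $K$ with coordinates
$\xi,\eta$, take $P_1=(1,1)$ and a point $P_2$ whose coordinates are algebraically
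independent over $\bbk$. For $(d,m_1,m_2)\in\BZ^3$, let $R_{d,m_1,m_2}$ be the space of
Laurent polynomials
\[
  f=\sum_{6|i|+5|j|\le d}c_{ij}\xi^i\eta^j
\]
that have multiplicity at least $m_1$ at $P_1$ and at least $m_2$ at $P_2$.

Let $\Sigma$ be the blow-up at $P_1$ and $P_2$ of the projective toric surface whose fan
has the four rays $(\pm6,\pm5)$. Let $D$ be its toric boundary and
$\mathcal E_1,\mathcal E_2$ the exceptional curves. Then $R_{d,m_1,m_2}$ is the space of
sections of $dD-m_1\mathcal E_1-m_2\mathcal E_2$.

\begin{prop}\label{prop:surface}
The $K$-algebra $R=\bigoplus R_{d,m_1,m_2}$ is not finitely generated.
\end{prop}
\begin{proof}
Choose $\kappa\in K$ so that the curve
\[
  C:\quad \frac{(\xi-1)^2}{\xi}=\kappa^2\,\frac{(\eta-1)^2}{\eta}
\]
passes through $P_2$. This curve has the birational parametrisation
\[
  \xi=\frac{r(1-\kappa r)}{r-\kappa},\qquad \eta=\frac{1-\kappa r}{r(r-\kappa)},
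  \qquad\text{with inverse}\quad r=\frac{\xi-1}{\kappa(\eta-1)} .
\]
The values $r=\pm1$ give the node $P_1$. Let $r_0$ give $P_2$. Then $\kappa$ and $r_0$ are
algebraically independent over $\bbk$. At $r=0,\kappa,\kappa^{-1},\infty$, the orders of
$(\xi,\eta)$ are $(1,-1)$, $(-1,-1)$, $(1,1)$, $(-1,1)$, respectively. Put
\[
  \nu(d,m_1,m_2)=\tfrac45d-2m_1-m_2 .
\]

1$^o$. Suppose that $f\in R_{d,m_1,m_2}$ does not vanish identically on $C$. We claim that
$\nu\ge0$, and that $\nu=0$ implies $m_2=0$.

Put $h=d/5$. Every monomial of $f$ satisfies $|i|+|j|\le h$, with equality only if $i=0$.
So $f|_C$ has poles only at the four points listed above, each of order at most $h$. It
has zeros of order at least $m_1,m_1,m_2$ at $r=1,-1,r_0$. Hence $\nu\ge0$.

If $\nu=0$, then all these bounds are attained and there are no other zeros. So $h$ is an
integer, and
\[
  (f/\eta^h)|_C=c\,(r^2-1)^{m_1}(r-r_0)^{m_2}(1-\kappa r)^{-2h},\qquad c\in K^* .
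\]
The left-hand side takes the same value at $r=0$ and at $r=\kappa$, namely $c_{0h}$. It
follows that $\bigl(r_0/(r_0-\kappa)\bigr)^{m_2}\in\bbk(\kappa)$. Hence $m_2=0$.

2$^o$. Assume that $R$ has finitely many homogeneous generators. If $f$ is homogeneous and
$f|_C\ne0$, then the degree of $f$ is a sum of degrees of generators that do not vanish on
$C$. By 1$^o$, there is therefore a constant $c_0$ such that $m_2\le c_0\nu$ for all such
degrees. In particular, this inequality holds for every ample class on $\Sigma$.

We have $D^2=2/15$, twice the area of the rhombus $6|i|+5|j|\le1$. The strict transform of
$C$, also denoted by $C$, has class $(6,2,1)$. So $\nu$ is the intersection number with
$C$, and $C^2=-1/5$. Let $A$ be an ample class; it has $m_2>0$. The class
$N=A+5\nu(A)C$ satisfies $N\cdot C=0$. It is therefore nef, and it has $m_2>0$. The
classes $A+lN$ with $l>0$ are ample. On them, $\nu$ is constant while $m_2$ is unbounded.
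This is a contradiction.
\end{proof}

\subsection{The counterexamples}

\begin{thm}\label{thm:BCD}
Let $\g$ be of type $\GR{B}{n}$, $\GR{C}{n}$ or $\GR{D}{n}$. If $n$ is sufficiently large,
then $\bbk[\ce]^U$ is not finitely generated for some ad-nilpotent ideal $\ce$.
\end{thm}
\begin{proof}
Assume the contrary for one of the three series. We will deduce that the algebra $R$ of
Proposition~\ref{prop:surface} is finitely generated.

{\sl Step 1: the weights.} By Proposition~\ref{prop:start}, $\cF$ is admissible. On the big
cell, a change of basis makes the flag constant. Hence a point is admissible. Taking
$\bi=(1)$ and then a $\Gm$-torsor, we see that $T(1)$ is admissible.

Lemma~\ref{lm:copy}(i) gives $T(1,1)$. Lemmas~\ref{lm:perm} and~\ref{lm:copy} also lead
from $T(a,b)$ to $T(a,b,b)$, and then to $T(a+b,b)$. In this way we reach $T(5,1)$, and
finally $T(6,5)$.

The group $\Gm$ acts freely on $T(6,5)$, with weights $1,6,5$ on $t,x_1,x_2$. The quotient
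$X_0$ is admissible. Put $o=[1:0]$. The morphism
\[
  X_0\to\BP^1\times\BP^1,\qquad (t,x_1,x_2)\mapsto([x_1:t^6],[x_2:t^5]),
\]
identifies $\{t\ne0\}$ with $(\BP^1\setminus o)^2$. The curve $\{t=0\}$ is the exceptional
curve of the weighted blow-up of $(o,o)$ with weights $(6,5)$, with its two torus-fixed
points removed.

{\sl Step 2: two blow-ups.} Fix a flag $E_\bullet$ in $\bbk^4$. Identify $\BP(E_3/E_1)$
with $\BP^1$ so that $E_2/E_1=o$. Let $\cF^\circ$ be the variety of flags $F$ in $\bbk^4$
with $E_1\not\subset F_2\not\subset E_3$. Define
\[
  \lambda:\cF^\circ\to\BP^1,\qquad \lambda(F)=\bigl((F_2\cap E_3)+E_1\bigr)/E_1 .
\]
Apply Lemma~\ref{lm:link} to $X_0$, with $M=E_3$, $\bbk e=E_1$ for the first summand and
$M'=\bbk^4/E_1$, $\ker\varepsilon=E_3/E_1$ for the second. Then apply it again with the
roles of the summands exchanged. This time the flag in $\bbk^4/E_1$ is lifted to a flag
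$F'$ in $\bbk^4$, and the flag in $E_3$ is extended to a flag $F$ in $\bbk^4$.

The result is an admissible family $X_1$ with flag $F'\oplus F$. It is obtained from
\[
  (\cF^\circ\times\cF^\circ)\times_{\BP^1\times\BP^1}X_0
\]
by blowing up $\{E_1\subset F_3,\ F'_1\subset E_3\}$, and then the preimage of
$\{F_1\subset E_3,\ E_1\subset F'_3\}$. Here the fibre product is formed with
$(\lambda(F),\lambda(F'))$.

{\sl Step 3: splitting the quadratic form.} Let $X_2$ be the variety of triples
$(b,q,q')$, where $b\in X_1$ and $q,q'$ are forms on $\bbk^4$ adapted to $F,F'$. We claim
that $X_2$ has (FG).

Write $\bbk^8=M'\oplus M$, where $F'$ lies in $M'$ and $F$ lies in $M$. Let $X'$ be the
total space of the vector bundle $\Hom(M,M'/F'_2)$ on $X_1$, which has rank $8$. To a point
of $X'$ represented by $\gamma:M\to M'$, assign the flag
\[
  F'_1\subset F'_2\subset F'_2+(1+\gamma)F_1\subset\dots\subset F'_2+(1+\gamma)M
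  \subset F'_3+(1+\gamma)M .
\]
Over each point of $X_1$, this parametrises a Schubert cell. So $X'$ is admissible by
Lemma~\ref{lm:chain}, and $(X')^\ort$ has (FG).

A non-degenerate form on $\bbk^8$ that is also non-degenerate on $M'$ amounts to a triple
$(q',q,\gamma_0)$. Here $q'$ is its restriction to $M'$, the orthogonal complement of $M'$
is the graph of $\gamma_0:M\to M'$, and $q$ is the form induced on this graph. Such a form
is adapted to the flag above if and only if $q,q'$ are adapted to $F,F'$ and
$\gamma\equiv\gamma_0\pmod{F'_2}$. So $(X')^\ort$ has an open subset isomorphic to
$X_2\times\Hom(M,M')$. The claim follows from Lemma~\ref{lm:FG}(ii),\,(iv).

{\sl Step 4: the generic fibre.} If $q$ is adapted to $F$, then $F_1$ lies in exactly two
isotropic planes. One is $F_2$; call the other $\Pi$. Given $q$ and $\Pi$, the flag $F$ is
determined by an arbitrary point $F_1\in\BP(\Pi)$. Define $\Pi'$ similarly. Consider the
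morphism from $X_2$ to the irreducible variety of all $(q,\Pi,q',\Pi')$, and let $K$ be an
algebraic closure of the function field of this variety.

Over $K$, choose coordinates on $K^4$, depending only on $q$, such that
\[
  q=v_1v_2-v_3v_4,\quad E_1=\langle(1,-1,0,0)\rangle,\quad
  E_2=\{v_3=v_4=0\},\quad E_3=\{v_3=v_4\}.
\]
After interchanging $v_3$ and $v_4$ if necessary, we have
$\Pi=\{v_3=\beta v_1,\ v_2=\beta v_4\}$ for some $\beta\in K$. The flags $F$ are then
parametrised by $\xi\in\BP^1$:
\[
  F_1=\langle(\xi,1,\beta\xi,\beta^{-1})\rangle,\qquad
  F_2=\langle(\beta\xi,0,0,1),\,(0,1,\beta\xi,0)\rangle,\qquad F_3=F_1^\perp .
\]
All of them lie in $\cF^\circ$. In the coordinates $[v_1+v_2:v_3]$ on $\BP(E_3/E_1)$, we
have $\lambda(F)=[1+\beta^2\xi^2:\beta\xi]$. We read off that
\begin{itemize}
\item $\lambda(F)=o$ exactly at $\xi=0$ and $\xi=\infty$, and $\lambda$ is unramified there;
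\item $E_1\subset F_3$ exactly at $\xi=1$;
\item $F_1\subset E_3$ exactly at $\xi=\beta^{-2}$.
\end{itemize}
The same holds for $F'$, with a coordinate $\xi'$ and a parameter $\beta'$. The elements
$\beta,\beta'$ are algebraically independent over $\bbk$, since the planes $\Pi,\Pi'$ are
generic.

Put $\eta=\beta'^2\xi'$. By Step 1, the generic fibre before the two blow-ups is the torus
with coordinates $\xi,\eta$, together with four curves. These correspond to the monomial
valuations $(\pm6,\pm5)$. By Step 2, the points to be blown up are
\[
  P_1=(1,1)\qquad\text{and}\qquad P_2=(\beta^{-2},\beta'^2).
\]
So the geometric generic fibre of $X_2$ is $\Sigma$ with its four singular points removed.
The divisors $D,\mathcal E_1,\mathcal E_2$ are restrictions of divisors on $X_2$, namely
$\{t=0\}$ and the two exceptional divisors. By Lemma~\ref{lm:FG}(v), $R$ is finitely
generated. This contradicts Proposition~\ref{prop:surface}.
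\end{proof}

\subsection{The remaining cases}
The proof of Theorem~\ref{thm:BCD} consists of finitely many explicit operations, so it
yields a value of $n_0$. This value is large, and we have not tried to optimise it.

\begin{qtn}
Decide whether all the algebras $\bbk[\ce]^U$ are finitely generated in types $\GR{G}{2}$,
$\GR{F}{4}$, $\GR{E}{6}$ and $\GR{E}{7}$. Find the least rank of a counterexample in each
of the series $\GR{B}{n}$, $\GR{C}{n}$, $\GR{D}{n}$.
\end{qtn}

\begin{qtn}
For $\g=\mathfrak{sl}_n$, describe generators of $\bbk[\ce]^U$ in terms of the roots
of $\ce$.
\end{qtn}

\begin{thebibliography}{99}

\bibitem{And} D.~Anderson, Effective divisors on Bott--Samelson varieties,
arXiv:1501.00034.

\bibitem{AS} D.~Anderson and A.~Stapledon, Schubert varieties are log Fano over the
integers, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 409--411.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, Existence of minimal models
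for varieties of log general type, \emph{J. Amer. Math. Soc.} \textbf{23} (2010), 405--468.

\bibitem{Bou} J.-F.~Boutot, Singularit\'es rationnelles et quotients par les groupes
r\'eductifs, \emph{Invent. Math.} \textbf{88} (1987), 65--68.

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and
representation theory}, Birkh\"auser, 2005.

\bibitem{CT} A.-M.~Castravet and J.~Tevelev, $\overline M_{0,n}$ is not a Mori dream space,
\emph{Duke Math. J.} \textbf{164} (2015), 1641--1667.

\bibitem{Cut} S.\,D.~Cutkosky, Symbolic algebras of monomial primes,
\emph{J. Reine Angew. Math.} \textbf{416} (1991), 71--89.

\bibitem{FG} O.~Fujino and Y.~Gongyo, On canonical bundle formulas and subadjunctions,
\emph{Michigan Math. J.} \textbf{61} (2012), 255--264.

\bibitem{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, Characterization of varieties
of Fano type via singularities of Cox rings, \emph{J. Algebraic Geom.} \textbf{24} (2015),
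159--182.

\bibitem{GK} J.\,L.~Gonz\'alez and K.~Karu, Some non-finitely generated Cox rings,
\emph{Compos. Math.} \textbf{152} (2016), 984--996.

\bibitem{Kato} S.~Kato, A geometric realization of Catalan functions, arXiv:2301.00862.

\bibitem{Lus} G.~Lusztig, Green polynomials and singularities of unipotent classes,
\emph{Adv. Math.} \textbf{42} (1981), 169--178.

\bibitem{Mur} M.\,P.~Murthy, A note on factorial rings, \emph{Arch. Math.} \textbf{15}
(1964), 418--420.

\bibitem{Nag} M.~Nagata, On the 14-th problem of Hilbert, \emph{Amer. J. Math.}
\textbf{81} (1959), 766--772.

\bibitem{Pan} D.~Panyushev, On the orbits of a Borel subgroup in abelian ideals,
\emph{Transform. Groups} \textbf{22} (2017), 503--524.

\bibitem{Rees} D.~Rees, On a problem of Zariski, \emph{Illinois J. Math.} \textbf{2}
(1958), 145--149.

\bibitem{SK} M.~Sato and T.~Kimura, A classification of irreducible prehomogeneous vector
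spaces and their relative invariants, \emph{Nagoya Math. J.} \textbf{65} (1977), 1--155.

\bibitem{Sev} V.~Sevostyanova, The algebra of invariants for the adjoint action of the
unitriangular group, arXiv:1605.00800.

\bibitem{Tev} J.~Tevelev, Hilbert's 14th problem for $\mathbb G_a\times\mathbb G_a$,
arXiv:2612.09366.

\bibitem{Vin} E.\,B.~Vinberg, The Weyl group of a graded Lie algebra,
\emph{Math. USSR-Izv.} \textbf{10} (1976), 463--495.

\end{thebibliography}
\end{document}
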